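\documentclass{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bo}{\hat 0}
\newcommand{\tp}{\hat 1}
\newcommand{\Mb}{M\"obius}

\title{\Mb\ numbers and Betti numbers of triangular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\Mb\ function, finite lattice, order complex, Betti number,
  triangular poset}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
  Let $L$ be a finite lattice with $n$ elements. Stanley asked how large
  the \Mb\ number of $L$ can be, and subspace lattices show that it can be
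  $n^{2-o(1)}$. We prove that it is less than $n^2$ in absolute value when
  $L$ is triangular, for instance flag-transitive. The same bound holds for
  the sum of all Betti numbers of $L$ over any field, and no
  Cohen--Macaulay hypothesis is needed. We also obtain a polynomial bound
  for graded lattices that are triangular up to a bounded factor. We do not
  solve the problem for arbitrary lattices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note is about Stanley's problem of finding the largest possible
absolute value of the \Mb\ number $\mu(L)=\mu(\bo,\tp)$ of a lattice with
$n$ elements \cite[Exercises to Chp 3]{stanley}.

Fix a field. For elements $v<y$ of a finite lattice $L$ put
\begin{equation*}
  \beta_d(v,y) = \dim \widetilde H_{d-2}\big((v,y)\big), \qquad
  \beta_d(L)=\beta_d(\bo,\tp), \qquad
  \beta(L) = \sum_{d} \beta_d(L)
\end{equation*}
where $\widetilde H_*$ is the reduced homology of the order complex of the
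open interval. By Hall's theorem \cite[Proposition 3.8.6]{stanley},
$\mu(L)=\sum_d(-1)^d\beta_d(L)$, so that $|\mu(L)| \leq \beta(L)$.

A graded lattice is \emph{triangular} \cite{DRS} if the number of maximal
chains in an interval $[v,y]$ depends only on the ranks of $v$ and $y$.
Examples are
\begin{itemize}
\item all lattices whose automorphism group is transitive on maximal chains
\item the lattices of flats of perfect matroid designs \cite{YME}
\item the lattices of singular subspaces of finite classical polar spaces,
  with a top element adjoined
\end{itemize}
A triangular lattice may have homology in several degrees. The face lattice
of the $7$-vertex torus is one that does.

Our main result, a special case of Theorem~\ref{thm:outer}, is the
following.

\begin{thm}[Betti numbers of triangular lattices]\label{thm:main}
  Let $L$ be a triangular lattice of rank $k \geq 2$ with $n$ elements, of
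  which $N_i$ have rank $i$. Then
  \begin{equation*}
    \sum_{\text{$d$ even}} \beta_d(L) \leq \sum_{0<i<k} N_i^2, \qquad
    \sum_{\text{$d$ odd}} \beta_d(L) \leq \sum_{0<i<k-1} N_iN_{i+1}
  \end{equation*}
  In particular, $|\mu(L)| \leq \beta(L) \leq (n-2)^2$.
\end{thm}

The exponent $2$ cannot be lowered, so the order of growth in Stanley's
problem is determined for this class.

\begin{cor}\label{cor:range}
  Let $M(n)$ be the maximum of $|\mu(L)|$, or of $\beta(L)$, over all
  triangular lattices with at most $n$ elements. For $n \geq 24$,
  \begin{equation*}
    n^2\, 2^{-3\sqrt{\log_2 n}-8} \leq M(n) < n^2
  \end{equation*}
\end{cor}

A polynomial bound survives when the regularity holds only up to a constant
factor. The next statement follows from Theorem~\ref{thm:uniform}.

\begin{thm}\label{thm:near}
  Let $L$ be a graded lattice with $n \geq 2$ elements. Suppose that, for
  any two intervals whose end points have the same ranks, the numbers of
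  atoms differ by a factor of at most $\lambda$, and so do the numbers of
  coatoms. Then
  \begin{equation*}
    \beta(L) \leq n^{4+2\log_2\lambda}\log_2 n
  \end{equation*}
\end{thm}

The corresponding problem for bounded posets, where the answer is
exponential in $n$, was solved by Ziegler \cite{ziegler}, who also studied
the lattice case. Kozlov \cite{kozlov} treated the sum of the Betti numbers
of a poset. For lattices, the short inclusion--exclusion formulas of Goaoc,
Matou\v sek, Pat\'ak, Safernov\'a and Tancer \cite{GMPST} imply
$|\mu(L)| \leq n^{O(\log^2 n)}$. A polynomial bound for $|\mu(L)|$ would
follow from a conjecture of Knop, Lovett, McGuire and Yuan on sparse Boolean
functions \cite[Conjecture 6.5]{KLMY}. We know of no published polynomial
bound for all lattices, nor of a lattice with $|\mu(L)| \geq n^2$. Our
results leave both questions open (Section~\ref{sec:variations}).

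The proofs use Weisner's theorem at the top and at the bottom of an interval
in turn. Each use replaces an interval by many smaller ones. Rather than
count these, we fix a smaller interval and count the larger ones that lead
to it (Proposition~\ref{prop:two}). In a triangular lattice a double step
costs no more than the accompanying drop in the density of comparable pairs
(Lemma~\ref{lemma:step}), and the estimates telescope.

We use the following notation:
\begin{itemize}
\item $L$ is a finite lattice with $n \geq 2$ elements, least element $\bo$
  and greatest element $\tp$
\item $v \lessdot z$ means that $z$ covers $v$
\item $\beta_0(v,y)$ is $1$ if $v=y$ and $0$ otherwise, and $\beta_d(v,v)=0$
  for $d>0$
\item an interval $[v,y]$ is \emph{inner} if $\bo<v \leq y<\tp$ and
  \emph{outer} otherwise
\item if $L$ is graded, $\rk$ is its rank function, $k=\rk\tp$, $N_i$ is the
  number of elements of rank $i$, and the \emph{type} of $[v,y]$ is
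  $(\rk v,\rk y)$
\end{itemize}

\section{Betti numbers of intervals}
\label{sec:betti}

This section collects some known facts. The empty complex has reduced
homology of dimension $1$ in degree $-1$. Thus $\beta_1(v,y)$ is $1$ if
$v \lessdot y$ and $0$ otherwise.

\subsection{Weisner's theorem}

We need a homological form of Weisner's theorem
\cite[Corollary 3.9.3]{stanley}. The argument is standard and is close to
the one for the homotopy complementation formula of Bj\"orner and Walker
\cite{BW}.

\begin{lemma}\label{lemma:weisner}
  Let $v<y$ and $d \geq 1$.
  \begin{enumerate}
  \item If $v<z \leq y$ then\label{lemma:weisner1}
    $\displaystyle \beta_d(v,y) \leq
    \sum_{v \leq x<y,\; x \vee z=y} \beta_{d-1}(v,x)$.
  \item If $v \leq h<y$ then\label{lemma:weisner2}
    $\displaystyle \beta_d(v,y) \leq
    \sum_{v<u \leq y,\; u \wedge h=v} \beta_{d-1}(u,y)$.
  \end{enumerate}
\end{lemma}
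\begin{proof}
  The two statements are dual, and we prove \eqref{lemma:weisner1}. The set
  $C=\{x \in (v,y) \mid x \vee z<y\}$ is an order ideal of $(v,y)$. If
  $z<y$, the comparisons $x \leq x \vee z \geq z$ show that $C$ is
  contractible. If $z=y$ then $C$ is empty, and its reduced homology is
  accounted for by the term $x=v$ of the sum.

  Add the remaining elements of $(v,y)$ to $C$ one at a time, in the order
  of a linear extension. When $x$ is added, all of $(v,x)$ is present and
  nothing above $x$ is. This step therefore attaches a cone over the order
  complex of $(v,x)$. It increases $\dim\widetilde H_{d-2}$ by at most
  $\dim \widetilde H_{d-3}((v,x))=\beta_{d-1}(v,x)$.
\end{proof}

\subsection{The homological degree}

The first of the next two lemmas is due to Meshulam.

\begin{lemma}\cite{meshulam}\label{lemma:degree}
  If $\beta_d(v,y) \neq 0$ then $[v,y]$ has at least $2^d$ elements.
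\end{lemma}
\begin{proof}
  We use induction on $d$, the case $d=0$ being clear. By
  Lemma~\ref{lemma:weisner}.\eqref{lemma:weisner1} there is an element
  $x<y$ with $\beta_{d-1}(v,x) \neq 0$. By
  Lemma~\ref{lemma:weisner}.\eqref{lemma:weisner2} there is an element $u>v$
  with $u \wedge x=v$ and $\beta_{d-1}(u,y) \neq 0$. The intervals $[v,x]$
  and $[u,y]$ are disjoint.
\end{proof}

\begin{lemma}\label{lemma:low}
  $\sum_{v<y}\beta_d(v,y) \leq \binom n2$ for $d=1$ and $d=2$.
\end{lemma}
\begin{proof}
  For $d=1$ the sum counts covering pairs. For $d=2$, the number
  $\beta_2(v,y)$ is at most the number of unordered pairs $\{x,x'\}$ of
  elements in different components of $(v,y)$. Such a pair determines the
  interval, since $v=x \wedge x'$ and $y=x \vee x'$.
\end{proof}

\section{A two-sided inequality}
\label{sec:twosided}

In this section $L$ is an arbitrary finite lattice. We average
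Lemma~\ref{lemma:weisner} over the choice of $z$ and $h$. (A random choice
of a similar kind is used in \cite{GMPST}.)

\begin{defn}\label{defn:weights}
  A system of cover weights on $L$ consists of positive numbers $\nu(v,z)$
  for $v \lessdot z$ and $\nu^*(h,y)$ for $h \lessdot y$ such that
  \begin{equation*}
    \sum_{z} \nu(v,z)=1 \quad (v \neq \tp), \qquad
    \sum_{h} \nu^*(h,y)=1 \quad (y \neq \bo)
  \end{equation*}
  The weights are uniform if $\nu(v,z)$ depends only on $v$ and
  $\nu^*(h,y)$ only on $y$. For $v<y$ we put
  \begin{equation*}
    f(v,y)=\sum_{z \colon v \lessdot z \leq y}\nu(v,z), \qquad
    f^*(v,y)=\sum_{h \colon v \leq h \lessdot y}\nu^*(h,y)
  \end{equation*}
\end{defn}

The numbers $f(v,y)$ and $f^*(v,y)$ lie in $(0,1]$. The first increases with
$y$ and the second decreases with $v$.

\begin{prop}\label{prop:two}
  Let $d \geq 2$, and let $W$ and $W'$ be nonnegative functions on the
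  intervals of $L$. Suppose that
  \begin{equation}\label{eq:hyp}
    W(v,y) \leq f(v,y)\,f^*(v,x)\,W'(u,x)
  \end{equation}
  whenever $v<u \leq x<y$, $\beta_d(v,y) \neq 0$ and
  $\beta_{d-2}(u,x) \neq 0$. Then
  \begin{equation*}
    \sum_{v \leq y} W(v,y)\beta_d(v,y) \leq
    \sum_{\text{$[u,x]$ inner}} W'(u,x)\beta_{d-2}(u,x)
  \end{equation*}
\end{prop}
\begin{proof}
  For $v<u \leq x<y$ define
  \begin{equation*}
    p(v,x,y)=\sum_{z \colon v \lessdot z,\; x \vee z=y}\nu(v,z), \qquad
    p^*(v,u,x)=\sum_{h \colon h \lessdot x,\; u \wedge h=v}\nu^*(h,x)
  \end{equation*}
  The elements $x$ and $z$ determine $y=x \vee z$, and the elements $u$ and
  $h$ determine $v=u \wedge h$. Hence
  \begin{equation}\label{eq:backward}
    \sum_y p(v,x,y) \leq 1, \qquad \sum_v p^*(v,u,x) \leq 1
  \end{equation}

  Multiply Lemma~\ref{lemma:weisner}.\eqref{lemma:weisner1} by $\nu(v,z)$
  and sum over the atoms $z$ of $[v,y]$. The term $x=v$ vanishes because
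  $d \geq 2$, and we get
  \begin{equation*}
    f(v,y)\beta_d(v,y) \leq \sum_{v<x<y}p(v,x,y)\beta_{d-1}(v,x)
  \end{equation*}
  In the same way, Lemma~\ref{lemma:weisner}.\eqref{lemma:weisner2} for the
  interval $[v,x]$ gives
  \begin{equation*}
    f^*(v,x)\beta_{d-1}(v,x) \leq
    \sum_{v<u \leq x}p^*(v,u,x)\beta_{d-2}(u,x)
  \end{equation*}
  If $\beta_d(v,y) \neq 0$, these two inequalities and \eqref{eq:hyp} show
  that
  \begin{equation*}
    W(v,y)\beta_d(v,y) \leq
    \sum_{v<u \leq x<y} p^*(v,u,x)\,p(v,x,y)\,W'(u,x)\beta_{d-2}(u,x)
  \end{equation*}
  and this is trivially true if $\beta_d(v,y)=0$. Now sum over all $[v,y]$.
  Only inner intervals $[u,x]$ occur on the right. The coefficient of
  $W'(u,x)\beta_{d-2}(u,x)$ is $\sum_v p^*(v,u,x)\sum_y p(v,x,y)$, which is
  at most $1$ by \eqref{eq:backward}.
\end{proof}

\section{Betti numbers of triangular lattices}
\label{sec:triangular}

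Throughout this section $L$ is triangular of rank $k$ and the cover weights
are uniform.

\subsection{The density of comparable pairs}

Let $B(i,j)$ be the number of maximal chains in an interval of type $(i,j)$,
so that $B(i,i)=B(i,i+1)=1$. For $i \leq l \leq j$, an interval of type
$(i,j)$ contains exactly
\begin{equation}\label{eq:count}
  \frac{B(i,j)}{B(i,l)B(l,j)}
\end{equation}
elements of rank $l$. In particular, for $i<j$ it has
\begin{equation*}
  a(i,j)=\frac{B(i,j)}{B(i+1,j)} \text{ atoms}, \qquad
  a^*(i,j)=\frac{B(i,j)}{B(i,j-1)} \text{ coatoms}
\end{equation*}
The functions of Definition~\ref{defn:weights} thus depend only on the type:
\begin{equation*}
  f(i,j)=\frac{a(i,j)}{a(i,k)}, \qquad f^*(i,j)=\frac{a^*(i,j)}{a^*(0,j)}
\end{equation*}
Define
\begin{equation*}
  W(i,j)=\frac{B(0,k)B(i,j)}{B(0,j)B(i,k)}, \qquad 0 \leq i \leq j \leq k
\end{equation*}
and write $W(v,y)=W(\rk v,\rk y)$.

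\begin{lemma}\label{lemma:W}
  The function $W$ has the following properties.
  \begin{enumerate}
  \item There are $N_iN_j/W(i,j)$ intervals of type
    $(i,j)$.\label{lemma:W1}
  \item $W(0,j)=W(i,k)=1$.\label{lemma:W2}
  \item $W(i,j)=f(i,j)W(i+1,j)=f^*(i,j)W(i,j-1)$ for $i<j$.\label{lemma:W3}
  \item $W(i,j) \leq W(i',j')$ for $i \leq i' \leq j' \leq j$.\label{lemma:W4}
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:count}, $N_j=B(0,k)/(B(0,j)B(j,k))$, and an element of rank
  $i$ lies below
  \begin{equation*}
    \frac{B(i,k)}{B(i,j)B(j,k)}=\frac{N_j}{W(i,j)}
  \end{equation*}
  elements of rank $j$. This proves \eqref{lemma:W1}. Items
  \eqref{lemma:W2} and \eqref{lemma:W3} follow by substituting the
  definitions. Item \eqref{lemma:W4} follows from \eqref{lemma:W3} because
  $f$ and $f^*$ are at most $1$.
\end{proof}

\subsection{An exchange inequality}

The next lemma is the heart of the proof. Its first half is a double count
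in the spirit of Fisher's inequality and of the inequalities between the
flat sizes of a perfect matroid design \cite{YME}.

\begin{lemma}\label{lemma:exchange}
  Let $i<l<j$. Suppose that some interval of type $(i,j)$ has an atom $z$
  and a coatom $h$ with $z \nleq h$. Then
  \begin{equation*}
    f^*(i,j)\,f(i,l) \leq f(i,j)\,f^*(i,l)
  \end{equation*}
\end{lemma}
\begin{proof}
  Put
  \begin{equation*}
    \varphi=\frac{a^*(l,j)}{a^*(i,j)}, \qquad
    \psi=\frac{a(i,l)}{a(i,j)}=\frac{f(i,l)}{f(i,j)}
  \end{equation*}
  It is enough to prove the two inequalities
  \begin{equation}\label{eq:twoineq}
    (1-\varphi)f^*(i,j) \leq f^*(i,l), \qquad \psi \leq 1-\varphi
  \end{equation}

  For the first one, fix $x<y$ of ranks $l$ and $j$, and choose $v$ uniformly
  at random among the elements of rank $i$ below $x$. By \eqref{eq:count},
  all lower covers of $x$ have the same probability of lying above $v$.
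  Exactly $a^*(i,l)$ of the $a^*(0,l)$ lower covers do so for each $v$.
  This probability is therefore $f^*(i,l)$.

  Let $\mathcal G$ be the set of lower covers $g$ of $y$ with $x \nleq g$.
  For $g \in \mathcal G$, the element $g \wedge x$ lies below some lower
  cover of $x$. Since $v \leq g$ implies $v \leq g \wedge x$, the probability
  that $v \leq g$ is at most $f^*(i,l)$. On the other hand, every $v$ lies
  below exactly $a^*(i,j)-a^*(l,j)$ members of $\mathcal G$. Taking
  expectations gives
  \begin{equation*}
    a^*(i,j)-a^*(l,j) \leq |\mathcal G|\,f^*(i,l) \leq a^*(0,j)f^*(i,l)
  \end{equation*}
  Division by $a^*(0,j)$ yields the first inequality of \eqref{eq:twoineq}.

  For the second one, choose $x$ uniformly at random among the elements of
  rank $l$ in the interval given by the hypothesis. By \eqref{eq:count},
  all atoms of this interval have the same probability of lying below $x$,
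  and this probability must be $\psi$. Dually, each coatom lies above $x$
  with probability $\varphi$. The events $z \leq x$ and $x \leq h$ are
  disjoint because $z \nleq h$. Thus $\psi+\varphi \leq 1$.
\end{proof}

\begin{lemma}\label{lemma:step}
  If $v<u \leq x<y$ and $\beta_d(v,y) \neq 0$ for some $d$, then
  \begin{equation*}
    W(v,y) \leq f(v,y)\,f^*(v,x)\,W(u,x)
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $i$, $l$, $j$ be the ranks of $v$, $x$, $y$, and let $z$ be an atom of
  $[v,y]$. By Lemma~\ref{lemma:weisner}.\eqref{lemma:weisner1} there is an
  element $x' \in [v,y)$ with $x' \vee z=y$. A coatom of $[v,y]$ above $x'$
  does not lie above $z$, so Lemma~\ref{lemma:exchange} applies. Using
  Lemma~\ref{lemma:W}.\eqref{lemma:W3} and \eqref{lemma:W4}, we find that
  \begin{multline*}
    W(i,j)=f^*(i,j)W(i,j-1) \leq f^*(i,j)W(i,l)
    =f^*(i,j)f(i,l)W(i+1,l) \\
    \leq f(i,j)f^*(i,l)W(i+1,l) \leq f(i,j)f^*(i,l)W(\rk u,l)
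  \end{multline*}
  as claimed.
\end{proof}

\subsection{The quadratic bound}

The argument bounds the Betti numbers of all outer intervals together.

\begin{thm}\label{thm:outer}
  In a triangular lattice of rank $k$,
  \begin{equation*}
    \sum_{\text{$[v,y]$ outer}}\;\sum_{d=2,4,\ldots}\beta_d(v,y)
    \leq \sum_{0<i<k}N_i^2, \qquad
    \sum_{\text{$[v,y]$ outer}}\;\sum_{d=3,5,\ldots}\beta_d(v,y)
    \leq \sum_{0<i<k-1}N_iN_{i+1}
  \end{equation*}
\end{thm}
\begin{proof}
  Put
  \begin{equation*}
    I_d=\sum_{\text{$[v,y]$ inner}}W(v,y)\beta_d(v,y), \qquad
    O_d=\sum_{\text{$[v,y]$ outer}}\beta_d(v,y)
  \end{equation*}
  We have $W=1$ on outer intervals by Lemma~\ref{lemma:W}.\eqref{lemma:W2}.
  By Lemma~\ref{lemma:step}, Proposition~\ref{prop:two} applies with $W'=W$,
  and it says that
  \begin{equation*}
    O_d+I_d \leq I_{d-2}, \qquad d \geq 2
  \end{equation*}
  Adding these inequalities over even $d$ and over odd $d$ gives
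  \begin{equation*}
    O_2+O_4+\cdots \leq I_0, \qquad O_3+O_5+\cdots \leq I_1
  \end{equation*}
  Now $I_0$ is the sum of $W$ over the inner intervals of type $(i,i)$, and
  $I_1$ is the sum of $W$ over those of type $(i,i+1)$.
  Lemma~\ref{lemma:W}.\eqref{lemma:W1} identifies these sums with the two
  right hand sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The interval $[\bo,\tp]$ is outer, and $\beta_0(L)=\beta_1(L)=0$ because
  $k \geq 2$. So Theorem~\ref{thm:outer} gives the two inequalities. Their
  right hand sides add up to at most
  $(N_1+\cdots+N_{k-1})^2=(n-2)^2$.
\end{proof}

\begin{cor}\label{cor:ideal}
  Let $J$ be a nonzero proper monomial ideal in a polynomial ring $S$ over a
  field. If the lcm-lattice of $J$ is triangular and has $n$ elements, then
  the sum of the Betti numbers of $S/J$ is less than $n^2$.
\end{cor}
\begin{proof}
  By the theorem of Gasharov, Peeva and Welker \cite{GPW}, the $d$th Betti
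  number of $S/J$ is $\sum_y\beta_d(\bo,y)$, where $y$ runs over the
  lcm-lattice. By Theorem~\ref{thm:outer} the sum over all $d$ is at most
  $1+N_1+(n-2)^2<n^2$.
\end{proof}

\section{The range of $\mu(L)$}
\label{sec:range}

We now check that the classical lower bound matches
Theorem~\ref{thm:main}.

\begin{exmp}\label{exmp:subspace}
  The lattice $L_k$ of subspaces of $\F_2^k$ is triangular, and
  $|\mu(L_k)|=2^{\binom k2}$ \cite[Example 3.10.2]{stanley}. The number of
  subspaces of dimension $j$ is
  \begin{equation*}
    \prod_{i=1}^j\frac{2^{k-j+i}-1}{2^i-1}
    \leq 2^{j(k-j)}\prod_{i \geq 1}(1-2^{-i})^{-1}
    <4 \cdot 2^{k^2/4}\,2^{-(j-k/2)^2}
  \end{equation*}
  Since $\sum_j 2^{-(j-k/2)^2}<3$, we have $|L_k| \leq 12 \cdot 2^{k^2/4}$.
\end{exmp}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
  The upper bound is Theorem~\ref{thm:main}, as a lattice of rank $1$ has
  $\beta=1$. For the lower bound, let $k$ be the largest integer with
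  $12 \cdot 2^{k^2/4} \leq n$. Then $|L_k| \leq n$ by
  Example~\ref{exmp:subspace}. Also $2 \leq k \leq 2\sqrt{\log_2n}$ and
  $n<12 \cdot 2^{(k+1)^2/4}$. Therefore
  \begin{equation*}
    |\mu(L_k)|=2^{(k+1)^2/2}\,2^{-(3k+1)/2}
    >\frac{n^2}{144\sqrt2}\,2^{-3\sqrt{\log_2n}}
  \end{equation*}
  and $144\sqrt2<2^8$.
\end{proof}

\section{Variations on triangular lattices}
\label{sec:variations}

Lemma~\ref{lemma:exchange} depends on exact counts. If we accept a larger
exponent, we can do without it.

\begin{defn}\label{defn:uniform}
  A graded lattice is $\kappa$-uniform, $\kappa \geq 1$, if it has a system
  of cover weights such that
  \begin{equation*}
    f(v,y) \leq \kappa f(v',y'), \qquad f^*(v,y) \leq \kappa f^*(v',y')
  \end{equation*}
  for any two intervals $[v,y]$ and $[v',y']$ of the same type $(i,j)$,
  $i<j$.
\end{defn}

Fix a graded lattice with a system of cover weights. For $i<j$, let $F(i,j)$
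and $F^*(i,j)$ be the maxima of $f$ and $f^*$ over the intervals of type
$(i,j)$. These numbers are at most $1$. Since $L$ is graded, $F(i,j)$
increases with $j$ and $F^*(i,j)$ decreases with $i$.

\begin{lemma}\label{lemma:product}
  For $0 \leq m \leq k$,
  \begin{equation*}
    \prod_{l<m}F(l,m)^{-1} \leq N_m, \qquad
    \prod_{l>m}F^*(m,l)^{-1} \leq N_m
  \end{equation*}
\end{lemma}
\begin{proof}
  We prove the first inequality, the second being dual. Let $r(v)$ be the
  number of elements $y \geq v$ of rank $m$, and let $R(l)$ be the minimum
  of $r$ over the elements of rank $l$. Thus $R(0)=N_m$ and $R(m)=1$. If
  $l<m$ and $v$ is an element of rank $l$ with $r(v)=R(l)$, then
  \begin{equation*}
    R(l+1) \leq \sum_{z \colon v \lessdot z}\nu(v,z)r(z)
    =\sum_{y \geq v,\;\rk y=m}f(v,y) \leq F(l,m)R(l)
  \end{equation*}
  Multiply these inequalities for $l=0,\ldots,m-1$.
\end{proof}

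\begin{thm}\label{thm:uniform}
  If $L$ is a $\kappa$-uniform lattice with $n$ elements, then
  \begin{equation*}
    \beta_d(L) \leq \tfrac18\kappa^{d-1}n^4 \quad (d \geq 1), \qquad
    \beta(L) \leq n^{4+\log_2\kappa}\log_2n
  \end{equation*}
\end{thm}
\begin{proof}
  Use the weights of Definition~\ref{defn:uniform}. For $i<j$ put
  \begin{equation*}
    V(i,j)=\prod_{l=0}^{i-1}F(l,j)^{-1}\prod_{l=j}^{k}F^*(i,l)^{-1}
  \end{equation*}
  and put $V(i,i)=0$. We regard $V$ as a function on intervals. By
  Lemma~\ref{lemma:product}, $1 \leq V(i,j) \leq N_iN_j \leq n^2/4$ for
  $i<j$.

  Let $v<u<x<y$ have ranks $i<i'<j'<j$. In $V(i',j')$, keep the factors with
  $l \leq i$ from the first product, and those with $l=j'$ or $l \geq j$
  from the second. The omitted factors are at least $1$. The monotonicity
  of $F$ and $F^*$ then gives
  \begin{equation*}
    V(i',j') \geq \frac{V(i,j)}{F(i,j)F^*(i,j')}
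    \geq \frac{V(i,j)}{\kappa^2f(v,y)f^*(v,x)}
  \end{equation*}
  For $d \geq 3$, the condition $\beta_{d-2}(u,x) \neq 0$ forces $u<x$. So
  Proposition~\ref{prop:two} applies with $W=V$ and $W'=\kappa^2V$, and
  \begin{equation*}
    \sum_{v<y}V(v,y)\beta_d(v,y) \leq
    \kappa^2\sum_{v<y}V(v,y)\beta_{d-2}(v,y), \qquad d \geq 3
  \end{equation*}
  Iterating until the degree is $1$ or $2$ and using Lemma~\ref{lemma:low},
  we obtain
  \begin{equation*}
    \beta_d(L) \leq \kappa^{d-1}\,\frac{n^2}4\binom n2
    \leq \tfrac18\kappa^{d-1}n^4
  \end{equation*}
  Only the degrees $1 \leq d \leq \log_2n$ contribute to $\beta(L)$, by
  Lemma~\ref{lemma:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
  With uniform weights, $f(v,y)$ is the number of atoms of $[v,y]$ divided
  by the number of atoms of $[v,\tp]$, and dually for $f^*$. So $L$ is
  $\lambda^2$-uniform, and Theorem~\ref{thm:uniform} applies.
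\end{proof}

A family of graded lattices with superpolynomial \Mb\ numbers must therefore
have unbounded $\kappa$. This does not dispose of the general problem,
because many familiar lattices are far from uniform.

\begin{exmp}
  In the lattice of partitions of a set with at least $2j$ elements, the
  number of atoms below an element of rank $j$ takes both of the values $j$
  and $\binom{j+1}2$. With uniform weights the constant of
  Definition~\ref{defn:uniform} is thus at least $(j+1)/2$.
\end{exmp}

Proposition~\ref{prop:two} holds in every finite lattice. What we lack in
general is a function $W$ of polynomial size that satisfies \eqref{eq:hyp}.
We end with two questions that our method does not answer:
\begin{itemize}
\item Is $\beta(L)<n^2$ for every lattice with $n$ elements?
\item Is this true, at least, for graded lattices whose automorphism group
  is transitive on the elements of each rank?
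\end{itemize}

\end{document}
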